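\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Linear independence of canonical heights]
{Linear independence of canonical heights on the affine plane,
and a Mordell--Lang theorem for products of orbits}
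\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi attached canonical heights to the polynomial automorphisms of
$\Aff^2$ of dynamical degree at least $2$. For automorphisms whose
dynamical degrees are powers of one integer, we determine when values of
these heights are linearly independent over $\QQ$ modulo logarithms of
algebraic numbers. It follows that a value with transcendental
exponential is attained on a bounded number of Galois orbits of points,
with no restriction on their degree. As an application we prove an
effective Mordell--Lang theorem for products of any number of real
algebraic orbits that are unbounded in both directions, with independent
iteration indices.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $f$ be a polynomial automorphism of $\Aff^2$ over $\Qb\subset\CC$. We
call $f$ \emph{loxodromic} if its dynamical degree
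$\delta=\lim_n(\deg f^n)^{1/n}$ is at least $2$. In that case there is a
polynomial automorphism $\gamma$ such that $\gamma f\gamma^{-1}$ is a
composite of monic H\'enon maps. Having chosen $\gamma$, one puts
\[
\hh_f^+(z)=\lim_{n\to+\infty}\delta^{-n}h_{nv}\bigl(\gamma f^n(z)\bigr),
\qquad
\hh_f=\hh_f^++\hh_{f^{-1}}^+ ,
\]
where $h_{nv}$ is the logarithmic naive height. These functions were
introduced by Kawaguchi \cite{Ka}. He showed that $\hh_f$ has the
Northcott property and vanishes exactly at the periodic points, and he
used it to count the points of bounded height in an orbit. This paper is
about the nonzero values of $\hh_f$. We ask which relations they satisfy,
and how much a single value tells us about the point.

A \emph{pair} $(f,z)$ consists of a loxodromic automorphism $f$ over $\Qb$
and a point $z\in\Aff^2(\Qb)$. It \emph{escapes} if
$\{f^n(z)\mid n\geq0\}$ is unbounded in $\CC^2$. Two pairs $(f,z)$ and
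$(g,y)$ are \emph{related} if
\[
\gamma f^a\gamma^{-1}=g^b\quad\text{and}\quad\gamma(z)=y
\]
for some polynomial automorphism $\gamma$ over $\Qb$ and some integers
$a,b\geq1$. This is an equivalence relation, and $\Gal(\Qb/\QQ)$ acts on
its classes. We write
\[
\LL=\{\lambda\in\CC\mid e^\lambda\in\Qb\},
\]
which is a $\QQ$-vector space.

\begin{MainTheorem}\label{thm:A}
Let $(f_1,z_1),\dots,(f_r,z_r)$ be pairs whose dynamical degrees are
powers of one integer. Then $\hh_{f_1}^+(z_1),\dots,\hh_{f_r}^+(z_r)$ are
linearly independent over $\QQ$ modulo $\LL$ if and only if the following
two conditions hold\textup{:}
\begin{enumerate}
\item[(i)] each pair has a Galois conjugate that escapes\textup{;}
\item[(ii)] for $i\neq j$, no Galois conjugate of $(f_i,z_i)$ is related
to $(f_j,z_j)$.
\end{enumerate}
\end{MainTheorem}

For example, let $f$ be a loxodromic automorphism such that $f$ and
$f^{-1}$ have integer coefficients, and let $z,z'\in\ZZ^2$ be
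non-periodic. If $\hh_f^+(z)/\hh_f^+(z')$ is rational, then $z'$ is the
image of $z$ under an automorphism commuting with an iterate of $f$.

Northcott's property gives finiteness only for points of bounded degree,
and the fiber $\hh_f^{-1}(0)$ is indeed infinite. The next statement has
no degree restriction. Let $N(f)$ be the index of $\langle f\rangle$ in
the group of automorphisms that commute with some iterate of $f$. It is
finite by a theorem of Lamy.

\begin{MainCorollary}\label{cor:B}
Let $f$ be loxodromic, and let $K$ be a number field over which $f$ and
the conjugations used to define $\hh_f$ are defined.
\begin{enumerate}
\item[(1)] One has $\hh_f(z)\notin\LL$ if and only if the orbit
$\{f^n(z)\mid n\in\ZZ\}$ is unbounded at some archimedean place. For every
real $c\notin\LL$, the set $\{z\in\Aff^2(\Qb)\mid\hh_f(z)=c\}$ is a union
of at most $4[K:\QQ]N(f)$ orbits of $\Gal(\Qb/K)$.
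\item[(2)] Let $G_f^+=\lim_n\delta^{-n}\log^+\|\gamma f^n\|$ be the Green
function on $\CC^2$. For every $c>0$, the real hypersurface $\{G_f^+=c\}$
contains at most $2N(f)$ algebraic points.
\end{enumerate}
\end{MainCorollary}

Our application is to the intersection of a variety with a product of
orbits. Ghioca, Tucker and Zieve \cite{GTZ1}, \cite{GTZ2} asked when the
return set of several commuting maps to a subvariety is a finite union of
cosets. They showed that this can fail for linear maps and for
endomorphisms of semiabelian varieties.

\begin{MainTheorem}\label{thm:C}
Let $(f_1,z_1),\dots,(f_k,z_k)$ be pairs whose dynamical degrees are
powers of one integer. Assume the following\textup{:}
\begin{enumerate}
\item[(i)] the $2k$ pairs $(f_i^{\pm1},z_i)$ escape\textup{;}
\item[(ii)] if one of these $2k$ pairs is related to the complex conjugate
of another, then the two are related. \textup{(}This is automatic when the
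$f_i$ and $z_i$ are real.\textup{)}
\end{enumerate}
Then for every closed subvariety $V\subseteq(\Aff^2_\CC)^k$, the set
\[
S=\bigl\{(n_1,\dots,n_k)\in\ZZ^k\bigm|
\bigl(f_1^{n_1}(z_1),\dots,f_k^{n_k}(z_k)\bigr)\in V\bigr\}
\]
is a finite union of cosets of subgroups of $\ZZ^k$. If $V$ is defined
over $\Qb$, such cosets can be computed by an algorithm.
\end{MainTheorem}

The hypotheses hold for any finite collection of non-periodic integer
points of the map $f$ in the example above.

We now describe the closest earlier work. For polynomials in one
variable, Becker and Bergweiler \cite{BB} proved the transcendence of
values of B\"ottcher functions. Nguyen \cite{Ng} and Xie \cite{Xi} studied
when products of such values, or of multiplicative canonical heights, are
algebraic. Theorem~\ref{thm:A} is the counterpart of their results for
plane automorphisms, and its proof follows their plan: Mahler's method,
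Xie's algebraicity criterion, and a description of the invariant
subvarieties of product maps. In their proof of the dynamical
Manin--Mumford conjecture of Dujardin and Favre \cite{DF}, Gauthier and
Zhang \cite{GZ} used Xie's criterion to show that a relation between the
two B\"ottcher functions of $f$ along an algebraic curve forces $f$ to be
reversible. Theorem~\ref{thm:general} below draws a conjugacy from a
relation at a single algebraic point, and allows any number of maps.
Regarding Theorem~\ref{thm:C}, the case $n_1=\dots=n_k$ is covered, without
effectivity, by Bell's theorem \cite{Be}. The case where $k=2$ and $V$ is
the diagonal was studied by Abboud \cite{Ab}.

Some things are not proved here. We cannot compare maps with
multiplicatively independent dynamical degrees. We do not know whether
(i) and (ii) are needed in Theorem~\ref{thm:C}, so it answers the question
of Ghioca--Tucker--Zieve for plane automorphisms only in part. The methods
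are specific to orbits that converge rapidly to a point at infinity. They
do not reach the larger open problems on canonical heights, such as the
Kawaguchi--Silverman conjecture in higher dimension.

Section~\ref{sec:heights} recalls the height estimates we need. In
\S\ref{sec:Henon} we describe the growth of an arbitrary polynomial along
an escaping orbit. In \S\ref{sec:products} we show that unrelated pairs
have a Zariski dense joint orbit. In \S\ref{sec:independence} we prove an
independence theorem for logarithms of B\"ottcher values, which contains
Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. Theorem~\ref{thm:C} is
proved in \S\ref{sec:ML}.

\section{A short review of height estimates}\label{sec:heights}

For $\zeta\in\Qb^\nu$, we write $h_{nv}(\zeta)$ for the absolute
logarithmic height of $(1:\zeta)$. The following facts are standard; see
\cite[Chapters 1 and 2]{BG}.

\begin{Theorem}\label{thm:Liouville}
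Let $K\subset\CC$ be a number field.
\begin{enumerate}
\item[(1)] If $P\in K[T_1,\dots,T_\nu]$ has degree at most $k$, then
$h_{nv}(P(\zeta))\leq k\,h_{nv}(\zeta)+O(1)$ on $K^\nu$, with an implied
constant depending on $P$.
\item[(2)] If $R$ is a rational map between affine spaces over $K$, then
$h_{nv}(R(\zeta))=O(h_{nv}(\zeta)+1)$ wherever $R$ is defined.
\item[(3)] \textup{(Liouville's inequality)} Every $a\in K^\times$
satisfies $\log|a|\geq-[K:\QQ]\,h_{nv}(a)$.
\end{enumerate}
\end{Theorem}

\section{H\'enon maps and growth along escaping orbits}\label{sec:Henon}

Let $f$ be loxodromic. A \emph{presentation} of $f$ is a sequence
$(u_j)_{j\in\ZZ}$ in $\Qb[X,Y]$, together with an integer $m\geq1$, such
that $(u_0,u_{-1})$ is an automorphism of $\Aff^2$ and
\begin{equation}\label{eqn:presentation}
u_{j+1}=p_j(u_j)-a_ju_{j-1},\qquad u_j\circ f=u_{j+m}.
\end{equation}
Here $a_j\neq0$, the polynomial $p_j$ is monic of degree $d_j\geq2$, and
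both are $m$-periodic in $j$. One then has $\delta=d_0\cdots d_{m-1}$.

By the theorem of Friedland and Milnor (\cite{FM}; see
\cite[Theorem~3.1]{Ka} for the version over $\Qb$), such a sequence exists
with the $p_j$ having arbitrary nonzero leading coefficients $b_j$. To
make them monic, replace $u_j$ by $c_ju_j$ with $c_{j+1}=c_j^{d_j}/b_j$.
The condition $c_m=c_0$ only prescribes $c_0^{\delta-1}$, so it can be
met. The map $\gamma$ of the introduction is $(u_0,u_{-1})$. We use the
same sequence for the positive iterates of $f$, and conjugate sequences
for the Galois conjugates of $f$.

Define positive rational numbers $w_j$, $j\in\ZZ$, by $w_0=1$ and
$w_{j+1}=d_jw_j$. Thus $w_{j+m}=\delta w_j$. We put
\[
s_j=u_{j-1}/u_j,\qquad t_j=1/u_j .
\]
The function $\varphi$ in the next lemma is the B\"ottcher function of
Hubbard and Oberste-Vorth \cite{HO}. We include its construction because
we need to know where its coefficients lie.

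\begin{Lemma}\label{lemma:Boettcher}
Let the presentation be defined over a number field $K$. For small
$\varepsilon>0$, put $\Delta=\{(s,t)\in\CC^2\mid |s|<2,\ |t|<\varepsilon\}$
and $U=\{z\in\CC^2\mid u_0(z)\neq0,\ (s_0,t_0)(z)\in\Delta\}$.
\begin{enumerate}
\item[(1)] We have $f(U)\subseteq U$, and every unbounded forward orbit
enters $U$.
\item[(2)] There is a holomorphic function $\Lambda$ on $\Delta$,
vanishing at the origin and with Taylor coefficients in $K$, such that
$\varphi:=u_0\exp\Lambda(s_0,t_0)$ satisfies $\varphi\circ f=\varphi^\delta$
on $U$.
\item[(3)] If $z\in\CC^2$ has an unbounded forward orbit, choose $n\geq0$
with $f^n(z)\in U$ and put $\beta=\delta^{-n}\log\varphi(f^n(z))$, for any
value of the logarithm. Then $\operatorname{Re}\beta>0$, and
$u_j(z)e^{-w_j\beta}\to1$ as $j\to+\infty$. Moreover,
\begin{equation}\label{eqn:explicit}
\bigl|\log|u_j(z)|-w_j\operatorname{Re}\beta\bigr|\leq1
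\qquad(j\geq nm).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
The polynomial $\rho_j(s,t)=t^{d_j}p_j(1/t)-a_jst^{d_j-1}$ is congruent to
$1$ modulo $t$. Writing $\rho_j$ for $\rho_j(s_j,t_j)$, we have
\[
u_{j+1}=u_j^{d_j}\rho_j,\qquad
s_{j+1}=t_j^{d_j-1}/\rho_j,\qquad t_{j+1}=t_j^{d_j}/\rho_j .
\]
Take $\varepsilon<1/4$ so small that $|\rho_j-1|\leq1/2$ on $\Delta$ for
all $j$. Then $(s_j,t_j)\in\Delta$ implies $(s_{j+1},t_{j+1})\in\Delta$
and $|t_{j+1}|\leq|t_j|/2$. If $(u_j(z))_{j\geq0}$ is unbounded, some
$j\geq0$ satisfies $|u_j(z)|>1/\varepsilon$ and
$|u_j(z)|\geq|u_{j-1}(z)|$. This proves (1).

Regard $(s_j,t_j)$, for $j\geq0$, as a holomorphic function of
$(s_0,t_0)\in\Delta$. Using principal logarithms, set
\[
\Lambda=\sum_{j\geq0}w_{j+1}^{-1}\log\rho_j .
\]
The series converges uniformly. Its $j$-th term has Taylor coefficients in
$K$ and is divisible by $t_0^{w_j}$. Hence $\Lambda$ has Taylor
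coefficients in $K$. For $z\in U$ and $\beta=\log u_0(z)+\Lambda$,
induction on $j\geq0$ gives
\[
u_j(z)e^{-w_j\beta}
=\exp\Bigl(-\sum_{i\geq j}\frac{w_j}{w_{i+1}}\log\rho_i\Bigr).
\]
For $j=m$ this says $\varphi(f(z))=\varphi(z)^\delta$. We have
$|\log\rho_i|\leq1$, $\log\rho_i\to0$ and
$\sum_{i\geq j}w_j/w_{i+1}\leq1$, and $|u_j(z)|\to\infty$. This gives (3)
for $z\in U$. The general case follows by applying it to $f^n(z)$.
\end{proof}

We denote the number $\beta$ by $\beta(f,z)$. It is well defined modulo
$2\pi i\QQ\subset\LL$, and its real part is $G_f^+(z)$. Complex
conjugation of the pair conjugates $\beta$. When the forward orbit is
bounded, we put $\beta(f,z)=0$.

\begin{Lemma}\label{lemma:monomials}
There are a set $W\subset\QQ_{\geq0}$ and polynomials $M_w$, $w\in W$,
each a monomial in the $u_j$, with the following properties. They span
$\CC[X,Y]$, we have $M_0=1$, and for every $z\in\CC^2$ with unbounded
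forward orbit,
\[
M_w(f^n(z))\exp\bigl(-w\delta^n\beta(f,z)\bigr)\longrightarrow1
\qquad(n\to+\infty).
\]
Consequently, for every nonconstant $P\in\CC[X,Y]$ there are $c\neq0$ and
$w\in\QQ_{>0}$, independent of $z$, such that
$P(f^n(z))\sim c\exp(w\delta^n\beta(f,z))$.
\end{Lemma}

\begin{proof}
Consider the finite products $\prod_ju_j^{e_j}$ with $0\leq e_j<d_j$. By
\eqref{eqn:presentation}, $u_j^{d_j}$ is a linear combination of
$u_{j+1}$, $u_{j-1}$ and lower powers of $u_j$. This substitution lowers
the total degree in the $u_j$, so these products span $\CC[X,Y]$.

Since $\sum_{j<J}e_jw_j<w_J$ for every $J$, the number $w=\sum_je_jw_j$
determines the exponents. Call the corresponding product $M_w$. The limit
follows from Lemma~\ref{lemma:Boettcher}(3). For the last assertion, take
the largest $w$ occurring in an expansion of $P$.
\end{proof}

\begin{Lemma}\label{lemma:related}
If $(f,z)$ and $(g,y)$ are related, there is $w\in\QQ_{>0}$ such that
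\[
\beta(\sigma g,\sigma y)\equiv w\,\beta(\sigma f,\sigma z)\pmod{2\pi i\QQ}
\]
for every $\sigma\in\Gal(\Qb/\QQ)$. This holds for any choice of
presentations of $f$ and $g$.
\end{Lemma}

\begin{proof}
Let $\gamma f^a\gamma^{-1}=g^b$ and $\gamma(z)=y$. Let $D$ be the common
dynamical degree of $f^a$ and $g^b$, and let $(u'_j)$ be the presentation
of $g$. Take $c$ and $w$ as in Lemma~\ref{lemma:monomials} for
$P=u'_0\circ\gamma$, using an expansion with algebraic coefficients. The
number $w$ is unchanged when all the data are conjugated by $\sigma$, so
we may assume $\sigma=1$.

Either both pairs escape or neither does. In the second case both sides
vanish. In the first case, put $\theta=\beta(g,y)-w\beta(f,z)$. The
identity $u'_0(g^{bn}(y))=P(f^{an}(z))$ gives $\exp(D^n\theta)\to c\neq0$.
Hence $\eta_n=\exp((D-1)D^n\theta)$ tends to $1$. It satisfies
$\eta_{n+1}=\eta_n^D$, and $1$ is a repelling fixed point of
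$\eta\mapsto\eta^D$. So $\eta_n=1$ for large $n$, and
$\theta\in2\pi i\QQ$.
\end{proof}

The next lemma is a consequence of the local decomposition of canonical
heights in \cite{In} and \cite{Ka2}. The direct proof is short.

\begin{Lemma}\label{lemma:local}
Let $(f,z)$ and its presentation be defined over a number field $K$. Then
\[
\hh_f^+(z)\equiv\frac1{[K:\QQ]}\sum_{\sigma:K\hookrightarrow\CC}
\beta(\sigma f,\sigma z)\pmod\LL .
\]
\end{Lemma}

\begin{proof}
Write $u_j$ for $u_j(z)$. The numbers $u_j$, $j\geq-1$, are integral
outside a fixed finite set of places. So $\hh_f^+(z)$ is a finite sum, with
the usual rational weights, of the local limits
\[
G_v=\lim_{n}\delta^{-n}\log\max\{1,|u_{nm}|_v,|u_{nm-1}|_v\}.
\]

Let $v$ be finite, and let $R\geq1$ bound the $v$-adic absolute values of
the $a_j$ and of the coefficients of the $p_j$. If $(|u_j|_v)_{j\geq0}$ is
bounded, then $G_v=0$. Otherwise $|u_j|_v>\max\{R,|u_{j-1}|_v\}$ for some
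$j\geq0$. Then $|u_{i+1}|_v=|u_i|_v^{d_i}$ for all $i\geq j$, so
$G_v=w_j^{-1}\log|u_j|_v\in\LL$.

An embedding $\sigma$ contributes
$\operatorname{Re}\beta(\sigma f,\sigma z)/[K:\QQ]$. Complex conjugation
permutes the embeddings, so the imaginary parts of the
$\beta(\sigma f,\sigma z)$ cancel modulo $2\pi\QQ$.
\end{proof}

\section{Geometric properties of products of loxodromic
automorphisms}\label{sec:products}

In this section varieties are taken over $\CC$. We use two known results.

\begin{Theorem}\label{thm:known}
Let $f$ be loxodromic.
\begin{enumerate}
\item[(1)] \textup{(\cite[Theorem~1]{BLS})} The periodic points of $f$ are
Zariski dense in $\Aff^2$.
\item[(2)] \textup{(\cite[\S4]{La})} The group $C(f)$ of polynomial
automorphisms commuting with some $f^a$, $a\geq1$, contains
$\langle f\rangle$ with finite index $N(f)$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{lemma:hypersurface}
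A product $F=f_1\times\dots\times f_r$ of loxodromic automorphisms has no
periodic hypersurface in $(\Aff^2)^r$.
\end{Lemma}

\begin{proof}
After passing to an iterate, a periodic hypersurface gives a nonconstant
polynomial $P$ with $P\circ F=cP$. Let $E\subset\CC[X,Y]$ be the smallest
subspace such that $P$ lies in the tensor product of $E$ with the ring of
polynomials on the last $r-1$ factors. Then $E$ has finite dimension, and
$f_1^*E=E$. So each $Q\in E$ grows at most exponentially in $n$ along any
orbit $(f_1^n(z))_{n\geq0}$. By Lemma~\ref{lemma:monomials}, $E$ consists
of constants. The same argument applies to each factor, so $P$ is
constant. This is a contradiction.
\end{proof}

For two factors, the next lemma is essentially \cite[Lemma~2.3]{GZ}, and
we follow that proof.

\begin{Lemma}\label{lemma:graph}
Let $F$ be a product of loxodromic automorphisms acting on
$B=(\Aff^2)^r$, and let $g$ be loxodromic. Let $Y\subset B\times\Aff^2$ be
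an irreducible closed subvariety of dimension $2r$ that dominates $B$ and
is invariant under $F\times g$. Then $Y$ is the graph of a morphism
$\psi:B\to\Aff^2$ with $\psi\circ F=g\circ\psi$.
\end{Lemma}

\begin{proof}
Let $\pi:B'\to B$ be the normalization of $B$ in the function field of
$Y$. It is finite, and $F\times g$ induces an automorphism of $B'$ over
$F$. Consider the prime divisors of $B'$ along which $\pi$ ramifies or some
element of $\CC[Y]$ has a pole. They form a finite invariant set. Their
images are periodic hypersurfaces of $B$, so by
Lemma~\ref{lemma:hypersurface} there are none.

Since $B'$ is normal, we get $\CC[Y]\subseteq\CC[B']$. By purity of the
branch locus, $\pi$ is \'etale. Since $B$ is simply connected, $\pi$ is an
isomorphism. Hence $\CC[Y]=\CC[B]$.
\end{proof}

\begin{Proposition}\label{prop:dense}
Let $(f_1,z_1),\dots,(f_r,z_r)$ be pairwise unrelated pairs, with no $z_i$
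periodic. Put $F=f_1\times\dots\times f_r$ and $z=(z_1,\dots,z_r)$. Then
for every $n_0$, the set $\{F^n(z)\mid n\geq n_0\}$ is Zariski dense in
$(\Aff^2)^r$.
\end{Proposition}

\begin{proof}
We use induction on $r$. The closure $Z$ of the set satisfies
$F(Z)\subseteq Z$. As $F$ is an automorphism, Noetherianity gives
$F(Z)=Z$, and so $z\in Z$. Let $Y$ be an irreducible component of $Z$
containing $z$. It is defined over $\Qb$. Replacing all the $f_i$ by a
common iterate, we may assume $F(Y)=Y$.

Suppose $Y\neq(\Aff^2)^r$. Then $\dim Y\leq2r-2$ by
Lemma~\ref{lemma:hypersurface}. If $r=1$, this makes $z_1$ periodic. So
$r\geq2$. By induction $Y$ dominates the product $B$ of the first $r-1$
factors. By Lemma~\ref{lemma:graph}, $Y$ is the graph of an equivariant
morphism $\psi:B\to\Aff^2$. It is nonconstant because $z_r$ is not
periodic. Say it depends on the first factor.

For $o\in(\Aff^2)^{r-2}$, put $\psi_o=\psi(\,\cdot\,,o)$. Let $O$ be the
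set of those $o$ that are periodic under $f_2\times\dots\times f_{r-1}$ and
for which $\psi_o$ is nonconstant. By Theorem~\ref{thm:known}(1), $O$ is
Zariski dense. If $o\in O$ has period $q$, then
$\psi_of_1^q=f_r^q\psi_o$. The closure of the image of $\psi_o$ is
$f_r^q$-invariant and has positive dimension, so $\psi_o$ is dominant by
Lemma~\ref{lemma:hypersurface}. Apply Lemma~\ref{lemma:graph} to the graph
of $\psi_o$, with the two factors exchanged. It shows that $\psi_o$ is an
automorphism.

For $o,o'\in O$ we now have $\psi_{o}\psi_{o'}^{-1}\in C(f_r)$. By
Theorem~\ref{thm:known}(2), the $\psi_o$ with $o\in O$ lie in finitely many
sets of the form $\{f_r^n\gamma\mid n\in\ZZ\}$. Their degrees are bounded,
whereas $\deg(f_r^n\gamma)\to\infty$ as $|n|\to\infty$. So the morphism
$o\mapsto\psi_o$ takes finitely many values on the dense set $O$, and is
therefore constant. Its value is an automorphism $\gamma$ over $\Qb$ with
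$\gamma f_1\gamma^{-1}=f_r$ and $\gamma(z_1)=z_r$. Thus $(f_1,z_1)$ and
$(f_r,z_r)$ are related, a contradiction.
\end{proof}

\section{Linear independence of canonical heights}\label{sec:independence}

We derive Theorem~\ref{thm:A} and Corollary~\ref{cor:B} from the following
statement about one archimedean place.

\begin{Theorem}\label{thm:general}
Let $(f_1,z_1),\dots,(f_r,z_r)$ be pairwise unrelated escaping pairs whose
dynamical degrees are powers of one integer. Then
$\beta(f_1,z_1),\dots,\beta(f_r,z_r)$ are linearly independent over $\QQ$
modulo $\LL$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}]
We assume Theorem~\ref{thm:general} for the moment. Fix an integer
$d\geq2$, and consider the equivalence classes of escaping pairs whose
dynamical degree is a power of $d$. For each class $\kappa$, let
$\beta_\kappa\in\CC/\LL$ be the value of $\beta$ at a chosen
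representative. The $\beta_\kappa$ are linearly independent over $\QQ$. So
every element of their span has a well-defined \emph{support}, namely the
set of classes that occur in it with a nonzero coefficient.

By Lemma~\ref{lemma:related}, the value of $\beta$ at any pair in $\kappa$
is a \emph{positive} rational multiple of $\beta_\kappa$. Hence nothing
cancels in the sum in Lemma~\ref{lemma:local}, and we obtain:
\begin{equation}\label{eqn:support}
\parbox{0.85\textwidth}{The support of $\hh_f^+(z)$ is the set of classes
of the escaping Galois conjugates of $(f,z)$.}
\end{equation}

Under conditions (i) and (ii) of Theorem~\ref{thm:A}, the supports of the
$\hh_{f_i}^+(z_i)$ are nonempty and pairwise disjoint. This gives the
independence. Conversely, if (i) fails, one of the heights lies in $\LL$ by
Lemma~\ref{lemma:local}. If (ii) fails, two of them are rationally
proportional modulo $\LL$, by Lemmas~\ref{lemma:related} and
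\ref{lemma:local}. This proves Theorem~\ref{thm:A}.

For the corollary we need one observation. Fix a pair $(g,y)$ and a
loxodromic map $f$. If $(f,z)$ and $(f,z')$ are both related to $(g,y)$,
then $z'=\gamma(z)$ with $\gamma f^a\gamma^{-1}=f^b$. Comparing dynamical
degrees gives $a=b$, so $\gamma\in C(f)$. Therefore the points $z$ with
$(f,z)$ related to $(g,y)$ lie in at most $N(f)$ orbits of $f$.

(1) By \eqref{eqn:support} and positivity, the support of $\hh_f(z)$ is the
set of classes of the escaping Galois conjugates of $(f,z)$ and of
$(f^{-1},z)$. This gives the first assertion.

Now let $c\notin\LL$ be a value of $\hh_f$, and fix a class $\kappa$ in its
support. If $\hh_f(z)=c$, there are $\sigma\in\Gal(\Qb/\QQ)$ and a sign
$\epsilon$ with $(\sigma f^\epsilon,\sigma z)\in\kappa$. There are
$2[K:\QQ]$ possibilities for $(\sigma|_K,\epsilon)$. For each of them, the
point $\sigma z$ lies in one of at most $N(f)$ orbits of $\sigma f$, and it
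satisfies $\hh_{\sigma f}(\sigma z)=c$. Along an orbit the height has the
form $A\delta^n+B\delta^{-n}$ with $A,B\geq0$, so it takes the nonzero value
$c$ at most twice. Finally, $\sigma|_K$ and $\sigma z$ determine the
$\Gal(\Qb/K)$-orbit of $z$. This gives the bound $4[K:\QQ]N(f)$.

(2) If $z$ is algebraic and $G_f^+(z)=c>0$, then
$2c=\beta(f,z)+\overline{\beta(f,z)}$. So the support of $c$ consists of
the classes of $(f,z)$ and of its complex conjugate. Hence there are at
most two possibilities for the class of $(f,z)$, and $z$ lies in one of at
most $2N(f)$ orbits. Since $G_f^+\circ f=\delta G_f^+$, each orbit meets
$\{G_f^+=c\}$ at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Replacing each $f_i$ by an iterate, we may assume that all of them have the
same dynamical degree $\delta$. This does not change $\beta(f_i,z_i)$.
Replacing $z_i$ by a forward image multiplies $\beta(f_i,z_i)$ by a power of
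$\delta$, so we may also assume $z_i\in U_i$. Here $U_i$, $\Lambda_i$ and
$\varphi_i$ are given by Lemma~\ref{lemma:Boettcher} for $f_i$.

Suppose there is a nontrivial relation. Then there are integers
$e_1,\dots,e_r$, say with $e_1\neq0$, such that
\[
\alpha:=\prod_{i=1}^r\varphi_i(z_i)^{e_i}\in\Qb^\times .
\]
Let $K$ be a number field containing $\alpha$ over which the pairs and
their presentations are defined.

Put $\nu=2r$. Let $T=(s^{(1)},t^{(1)},\dots,s^{(r)},t^{(r)})$ be the
collection of the coordinates $(s_0,t_0)$ of the $r$ factors. Let
$\zeta_n\in K^\nu$ be the value of $T$ at
$(f_1^n(z_1),\dots,f_r^n(z_r))$. Consider the convergent power series
\[
\Theta(T)=\exp\Bigl(\sum_{i=1}^re_i\Lambda_i(s^{(i)},t^{(i)})\Bigr)
\in K[[T]].
\]
Since $\varphi_i\circ f_i=\varphi_i^\delta$, we have
\[
\theta_n:=\Theta(\zeta_n)
=\alpha^{\delta^n}\prod_{i=1}^rt^{(i)}(\zeta_n)^{e_i}\in K .
\]
There are constants $c_1,c_2>0$ such that, for large $n$,
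\begin{equation}\label{eqn:sizes}
h_{nv}(\zeta_n,\theta_n)\leq c_1\delta^n,\qquad
\|\zeta_n\|\leq\exp(-c_2\delta^n).
\end{equation}
The first bound follows from Theorem~\ref{thm:Liouville}(2) and the
finiteness of the $\hh_{f_i}^+(z_i)$. The second follows from
Lemma~\ref{lemma:Boettcher}(3), because $w_{-1}\leq1/2$.

Fix an integer $A$ with $Ac_2>[K:\QQ]c_1$. By \eqref{eqn:sizes} and
Theorem~\ref{thm:Liouville}(1) and (3), the following holds for every
$k\geq1$:
\begin{equation}\label{eqn:vanish}
\parbox{0.85\textwidth}{If $Q\in K[T,T']$ has degree at most $k$ and
$Q(\zeta_n,\theta_n)=O(\|\zeta_n\|^{Ak})$, then $Q(\zeta_n,\theta_n)=0$ for
all large $n$.}
\end{equation}
Here $T'$ is one additional variable. Let $\mm$ be the maximal ideal of
$K[[T]]$.

\smallskip
\textbf{Step 1.} We construct an auxiliary function, as in Mahler's
method. The polynomials of degree at most $k$ in $K[T,T']$ form a space of
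dimension at least $k^{\nu+1}/(\nu+1)!$, while
$\dim K[[T]]/\mm^{Ak}\leq(Ak)^\nu$. So for large $k$ there is $Q\neq0$ of
degree at most $k$ such that
\[
E(T):=Q(T,\Theta(T))\in\mm^{Ak}.
\]
The series $E$ converges near the origin. By \eqref{eqn:vanish},
$E(\zeta_n)=0$ for all large $n$.

\smallskip
\textbf{Step 2.} We show that $E=0$. This is a case of Xie's criterion
\cite{Xi}, whose proof we recall. Suppose $E\neq0$, and let $e$ be its
order. For $M\geq e$, multiplication by $E$ embeds $K[[T]]/\mm^{M-e}$ into
$K[[T]]/\mm^M$. Therefore
\[
\dim K[[T]]/\bigl((E)+\mm^M\bigr)=O(M^{\nu-1}).
\]
The polynomials in $T$ of degree at most $l$ form a space of dimension at
least $l^\nu/\nu!$. So for large $l$ there is a nonzero $P\in K[T]$ of
degree at most $l$ such that $P=HE+R$, where $H$ is a polynomial and
$R\in\mm^{Al}$. The series $R=P-HE$ converges near the origin. For large
$n$ we get
\[
P(\zeta_n)=R(\zeta_n)=O(\|\zeta_n\|^{Al}),
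\]
and then $P(\zeta_n)=0$ by \eqref{eqn:vanish}. Since $T$ is a birational
system of coordinates on $(\Aff^2)^r$, this contradicts
Proposition~\ref{prop:dense}.

\smallskip
\textbf{Step 3.} By Step 2, $\Theta$ is algebraic over $\CC(T)$. Giving
general values to the variables of the last $r-1$ factors, we see that
$\varphi_1^{e_1}$ is an algebraic function on $U_1$. We show that it has
infinitely many branches.

Let $n\geq1$. The open set $f_1^{-n}(U_1)$ contains $U_1$. The germ of
$\varphi_1$ at $z_1$ continues along every path in this set, as a
$\delta^n$-th root of the nonvanishing function $\varphi_1\circ f_1^n$. Take
a loop $\ell$ in $U_1$, based at $f_1^n(z_1)$, along which $u_0$ has winding
number $1$. Then $\varphi_1=u_0e^{\Lambda_1}$ also has winding number $1$
along $\ell$. So continuation along $f_1^{-n}(\ell)$ multiplies the germ of
$\varphi_1$ by $\exp(2\pi i/\delta^n)$. It follows that $\varphi_1^{e_1}$
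has at least $\delta^n/|e_1|$ branches at $z_1$, for every $n$. This is
impossible for an algebraic function, and the proof is complete.
\end{proof}

\begin{Remark}
Suppose that $(f,z)$ and $(f^{-1},z)$ both escape and that
$G_f^+(z)/G_{f^{-1}}^+(z)$ is rational. Comparing supports as above, we
find that $(f^{-1},z)$ is related to $(f,z)$ or to its complex conjugate.
Thus a rational ratio at one algebraic point forces an iterate of $f$ to be
reversed by a holomorphic or antiholomorphic polynomial automorphism fixing
that point.
\end{Remark}

\section{Points of a product of orbits on a subvariety}\label{sec:ML}

In this section we prove Theorem~\ref{thm:C}. The idea is that, by
Theorem~\ref{thm:general}, different monomials grow at different rates
along unrelated orbits. No cancellation can then occur.

\begin{Lemma}\label{lemma:real}
Let $(g_1,y_1),\dots,(g_r,y_r)$ be escaping pairs of the same dynamical
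degree. Assume that, for $i\neq j$, the pair $(g_i,y_i)$ is related neither
to $(g_j,y_j)$ nor to its complex conjugate. Then the real numbers
$G_{g_i}^+(y_i)$ are linearly independent over $\QQ$.
\end{Lemma}

\begin{proof}
The support of $G_{g_i}^+(y_i)$ consists of the classes of $(g_i,y_i)$ and
of its complex conjugate. By hypothesis these supports are pairwise
disjoint.
\end{proof}

For integers $l\geq0$ and $B\geq1$, we put
\[
\Omega_l(B)=\{(N_1,\dots,N_l)\in\ZZ^l\mid
N_l\geq B,\ N_a-N_{a+1}\geq B\text{ for }a<l\}.
\]
When $l=0$ this is a single point.

\begin{Proposition}\label{prop:dominant}
Let $(g_i,y_i)$, $i\in R$, be finitely many escaping pairs of the same
dynamical degree $D$. Let $R=R_1\sqcup\dots\sqcup R_l$ be a partition such
that each family $(g_i,y_i)_{i\in R_a}$ satisfies the hypothesis of
Lemma~\ref{lemma:real}. For $N\in\ZZ^l$, let $y(N)\in(\Aff^2)^R$ be the
point with coordinates $g_i^{N_a}(y_i)$, $i\in R_a$. Then for every nonzero
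polynomial $P$ on $(\Aff^2_\CC)^R$ there is $B$ such that $P(y(N))\neq0$ for
all $N\in\Omega_l(B)$.
\end{Proposition}

\begin{proof}
Using Lemma~\ref{lemma:monomials} in each factor, write $P$ as a finite sum
\[
P=\sum_{w}c_w\prod_{i\in R}M_{i,w_i}
\]
over distinct tuples $w=(w_i)_{i\in R}$ of rational numbers, with all
$c_w\neq0$. Put $L_a(w)=\sum_{i\in R_a}w_iG_{g_i}^+(y_i)$. When all $N_a$
are large, \eqref{eqn:explicit} shows that the term of index $w$ has
absolute value
\begin{equation}\label{eqn:term}
\exp\Bigl(\sum_{a=1}^lD^{N_a}L_a(w)+O(1)\Bigr)
\end{equation}
at $y(N)$. By Lemma~\ref{lemma:real}, $L_a(w)=L_a(w')$ only if $w$ and $w'$
agree on $R_a$. So there is a unique $w^*$ for which $(L_1,\dots,L_l)$ is
lexicographically largest.

Let $w\neq w^*$, and let $a$ be the first index such that $w$ and $w^*$
differ on $R_a$. For $N\in\Omega_l(B)$, the exponent in \eqref{eqn:term} for
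$w^*$ exceeds the one for $w$ by
\[
D^{N_a}\bigl(L_a(w^*)-L_a(w)+O(D^{-B})\bigr)+O(1).
\]
This tends to $+\infty$ with $B$, uniformly in $N$. Hence for large $B$ the
term of index $w^*$ is larger in absolute value than the sum of all the
others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The hypotheses are preserved when $f_i$ is replaced by an iterate and $z_i$
by another point of its orbit. After splitting $\ZZ^k$ into finitely many
cosets of a product lattice, we may therefore assume that all the $f_i$
have the same dynamical degree. Choose $q\geq1$ such that, whenever two of
the $2k$ pairs $(f_i^{\pm1},z_i)$ are related, they are related with
exponents $a=b=q$.

Suppose we are given a partition
$\{1,\dots,k\}=I_0\sqcup I_1\sqcup\dots\sqcup I_l$, in which only $I_0$ may
be empty, together with integers $b_i$ and signs $\epsilon_i$. Define
$\iota:\ZZ^l\to\ZZ^k$ by
\[
\iota(N)_i=b_i\quad(i\in I_0),\qquad
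\iota(N)_i=b_i+\epsilon_iqN_a\quad(i\in I_a,\ a\geq1).
\]
We call $\iota(\Omega_l(B))$ a \emph{cell}. We call it \emph{good} if it is
disjoint from $S$, or if the whole coset $\iota(\ZZ^l)$ is contained in $S$.

\smallskip
\textbf{Step 1.} We show that for every $\iota$ there is $B$ such that the
cell $\iota(\Omega_l(B))$ is good.

For $i\notin I_0$, put $g_i=f_i^{\epsilon_iq}$ and $y_i=f_i^{b_i}(z_i)$. For
each $a\geq1$, choose a subset $R_a\subseteq I_a$ that represents each
equivalence class of the pairs $(g_i,y_i)$, $i\in I_a$, exactly once. By
hypothesis (ii), each $R_a$ satisfies the assumption of
Lemma~\ref{lemma:real}.

Let $i\in I_a$, and let $j\in R_a$ be its representative. By the choice of
$q$, there is an automorphism $\gamma$ with $\gamma g_j\gamma^{-1}=g_i$ and
$\gamma(z_j)=z_i$. Put $\gamma_i=f_i^{b_i}\gamma f_j^{-b_j}$, taking
$\gamma$ to be the identity when $i=j$. Then
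\begin{equation}\label{eqn:conjugacies}
\gamma_ig_j\gamma_i^{-1}=g_i,\qquad\gamma_i(y_j)=y_i ,
\end{equation}
and so $g_i^n(y_i)=\gamma_i(g_j^n(y_j))$ for all $n\in\ZZ$.

In a finite set of equations for $V$, substitute $f_i^{b_i}(z_i)$ for the
$i$-th variable when $i\in I_0$, and $\gamma_i$ applied to the $j$-th
variable otherwise. We obtain polynomials $P_1,\dots,P_h$ on $(\Aff^2)^R$,
where $R=R_1\sqcup\dots\sqcup R_l$, such that
\[
\iota(N)\in S\iff P_1(y(N))=\dots=P_h(y(N))=0
\qquad(N\in\ZZ^l).
\]
If all of them are zero, then $\iota(\ZZ^l)\subseteq S$. If one is nonzero,
Proposition~\ref{prop:dominant} gives $B$ such that $\iota(\Omega_l(B))$ is
disjoint from $S$.

\smallskip
\textbf{Step 2.} For each $\iota$, choose one value $B_\iota$ as in Step 1.
We show that finitely many of the resulting good cells cover $\ZZ^k$.

There are countably many of these cells. If no finite subfamily covers
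$\ZZ^k$, there is a sequence in $\ZZ^k$ that has only finitely many terms in
each of them. After passing to a subsequence, we may assume the following:
\begin{itemize}
\item each coordinate $n_i$ is constant, or $\epsilon_in_i\to+\infty$ for
some sign $\epsilon_i$;
\item each $n_i$ is constant modulo $q$;
\item for nonconstant coordinates $n_i$ and $n_j$, the difference
$\epsilon_in_i-\epsilon_jn_j$ is constant, or tends to $+\infty$, or tends
to $-\infty$.
\end{itemize}
Let $I_0$ be the set of constant coordinates. Group the other coordinates
into blocks $I_1,\dots,I_l$ on which the differences are constant, in
decreasing order of growth. The subsequence then has the form $\iota(N)$ for
one map $\iota$, with $N_l\to+\infty$ and $N_a-N_{a+1}\to+\infty$. So it
eventually lies in $\iota(\Omega_l(B_\iota))$, which is a contradiction.

Given a finite cover by good cells, $S$ is the union of the cosets
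$\iota(\ZZ^l)$ attached to those cells that meet $S$. This proves the first
assertion.

\smallskip
\textbf{Step 3.} Assume that $V$ is defined over $\Qb$. For each $\iota$,
the conclusion of Step 1 has a finite certificate. It consists of subsets
$R_a$ and automorphisms $\gamma_i$ satisfying \eqref{eqn:conjugacies},
together with one of the following:
\begin{itemize}
\item the identities $P_1=\dots=P_h=0$;
\item an expansion of one of these polynomials as in
Proposition~\ref{prop:dominant}, an index $w^*$, and, for each $w\neq w^*$,
the strict inequality $L_a(w^*)>L_a(w)$ at the first $a$ for which $w$ and
$w^*$ differ on $R_a$.
\end{itemize}
The identities can be checked exactly. By \eqref{eqn:explicit}, the numbers
$G_{g_i}^+(y_i)$ can be computed to any accuracy, so true strict
inequalities can be verified in finite time. The same estimate makes the
error term in \eqref{eqn:term} explicit, and so yields a value of $B$. The
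validity of a certificate does not depend on the pairs in $R_a$ being
unrelated. That property is used only to know that a certificate exists.

Thus, for each $\iota$ in turn, a search through all possible certificates
terminates. It produces a good cell and tells us which kind it is. Whether
finitely many cells cover $\ZZ^k$ is a sentence of Presburger arithmetic, so
it is decidable. By Step 2, the cells found cover $\ZZ^k$ after finitely
many stages. At that point we output the cosets $\iota(\ZZ^l)$ that were
certified to lie in $S$.
\end{proof}

\end{document}
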